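\documentclass[10pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{THEOREM}
\newtheorem*{thm*}{THEOREM}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A Short Proof of Integrability and Vesture for\\
Harmonic Maps into Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Beheshti and Tahvildar-Zadeh states that axially symmetric
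harmonic maps from $\RR^3$ into a noncompact symmetric space $G/K$ obey an
integrable system, and that {\em vesture} (dressing) produces new maps from any
given one. We give a short proof, valid for every real semisimple $G$ with no
condition on its involutions. The dressing matrix is prescribed at one point.
Elsewhere it is found from a linear system that is triangular at that point,
and its properties all follow from Liouville's theorem. Its poles may be real
or complex, and of any order.
\end{abstract}

\section{Introduction}

Many geometric field equations turn into equations for a {\em harmonic map}
once enough symmetry is imposed. Stationary axisymmetric vacuum spacetimes give
maps into the hyperbolic plane, and adding a Maxwell field enlarges the target
to the complex hyperbolic plane. In both cases the equations are the
compatibility condition of a linear {\em Lax system}. In both cases one obtains
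new solutions by multiplying a solution of that system by a rational
{\em dressing matrix} \cite{BZ,NK,EGK}.

Beheshti and Tahvildar-Zadeh \cite[Theorem 5]{BT} extended these facts to a
class of symmetric spaces. In outline, their result is the following.

\begin{thm*}
Axially symmetric harmonic maps from $\RR^3$ into $G/K$, where $G$ is real
semisimple and $K$ is maximal compact, are governed by a Lax system. Every such
map can be dressed to give new ones.
\end{thm*}

They assume that the two involutions defining $G/K$ are built from a single
matrix $\Gamma$. Theorem~\ref{main} below is a precise form of the statement,
and it does not need this assumption.

The argument of \cite{BT} starts from an Ansatz with simple poles. The
symmetries of the target become an overdetermined quadratic system for the
residues. This is halved using $\Gamma$, linearized by a rank-one condition,
supplemented by differential equations for the residues, and solved by means of
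an asymptotic estimate. The group constraint is treated by rescaling the
determinant, a device suited to $SL(n)$; see \cite{FJRV,KKV} for the
difficulty with other groups.

We use none of these steps. We choose the dressing matrix $\chi$ at a base
point, where the symmetries are easy to satisfy. At other points we ask only
that one matrix product, $\chi\Psi_0C^{-1}$, be free of poles. This is a square
linear system, and its determinant at the base point is $\pm1$. Membership in
the group, the two symmetries and the field equation then follow from one
argument: each says that some expression in $\chi$ is independent of the
spectral parameter, and that expression has no poles.

The ingredients have a long history. The Lax system is that of \cite{BZ,EGK},
written in the form it inherits from self-dual Yang--Mills theory \cite{MW}.
Liouville's theorem is the basis of the dressing method of \cite{ZS} and of the
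Riemann--Hilbert approach to the Geroch group \cite{BM}. Rational loops act on
solutions normalized at a base point in the work of Uhlenbeck and Terng
\cite{Uhl,TU}, which is the closest model for our argument, although there the
poles do not move. Our loops $f^h$ are adapted from the simple elements of
\cite{DFG}. Polynomial dressing matrices appear in \cite{NK,Cie}, and finite
matrices of residues in \cite{BC}. For the present equation, \cite{DMH} gives a
concise algebraic dressing for $GL(n)$ and its symmetric and Hermitian
reductions, assuming that a certain matrix is invertible, while \cite{ACCR}
treats general cosets, assuming that a canonical factorization exists. Our
contribution is an arrangement of these ideas in which solvability is evident
and one proof serves all $G$.

Dressed maps have singularities in general, here as in \cite{BT}. Ours are
defined on a dense open set, and they can be made regular on any prescribed
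compact set away from the axis. An intermediate statement of \cite{BT} asserts
solvability in a whole neighborhood of infinity. We do not reproduce it,
because it fails for general seeds (Section~\ref{domain}).

Section 2 fixes notation. Section 3 contains the entire proof. Section 4, on
which the proof does not depend, relates the construction to the known
solutions and discusses the domain of the dressed map.

\section{Harmonic Maps into Symmetric Spaces}

\subsection{Symmetric spaces}\label{symm}
Let $G$ be real semisimple and $K$ maximal compact, with $G/K$ a Riemannian
symmetric space that is not a point. Let $\fg=\mathfrak{k}\oplus\fp$ be the
Cartan decomposition, $\theta$ the Cartan involution and $B$ the Killing form.
Since $G/K$ depends only on $\fg$, we may work in the adjoint representation.
Identify $\fg$ with $\RR^n$ using a basis that is orthonormal for
$-B(X,\theta Y)$, and set
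\[
H=\{g\in SL(n,\CC)\mid g[X,Y]=[gX,gY]\text{ for all }X,Y\},\qquad
Q=\{q\in H\mid q=\bar q=q^t\}.
\]
The involutions of \cite{BT} become $\tau(g)=\bar g$ and
$\sigma(g)=(g^t)^{-1}$, and $Q$ is the real quadric $q\sigma(q)=I$ that serves
as the target there. We use two textbook facts \cite{Hel}.

First, the Cartan embedding $gK\mapsto\Ad(g)\Ad(g)^t$ is totally geodesic. It
identifies $G/K$ with $\exp(\ad\fp)$, the set of positive definite elements of
$Q$, with metric $\tr(dq\,q^{-1})^2$. This set is the connected component of
$I$ in $Q$.

Second, there is a nonzero $h\in\ad\fp$ with integer eigenvalues. Indeed, take
$h=\ad Y$, where $Y$ is the element of a maximal abelian subspace of $\fp$ on
which all simple restricted roots equal $1$. The matrix $h$ is real, symmetric
and traceless. Hence $\zeta^h:=\exp(h\log\zeta)$ is an $H$-valued Laurent
polynomial in $\zeta$, with poles at both $0$ and $\infty$.

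\subsection{The Hodge system}
An axially symmetric map $q$ is a function of $\bx=(\rho,z)$ in the half-plane
$\rho>0$. Put $W=-dq\,q^{-1}$ and $*W=-W_z\,d\rho+W_\rho\,dz$. The harmonic map
equation is the Hodge system
\begin{equation}\label{hodge}
dW+W\wedge W=0,\qquad d(\rho*W)=0,
\end{equation}
which is the same in every faithful representation of $\fg$.

Two maps into $G/K$ are {\em congruent} if they differ by an isometry of $G/K$.
Set $Z=W_\rho-iW_z$. Then $\tr Z^2$ is a component of the pulled-back metric,
so congruent maps have the same $\tr Z^2$.

\section{Integrability and vesture of axially symmetric harmonic maps}

Fix a simply connected domain $U$ in the half-plane and a base point
$\bx_*=(\rho_*,z_*)\in U$.

\subsection{The Lax system}
The Lax system of \cite{BT} is $D\Psi=-\Om\Psi$, where
\[
\varpi(\la,\bx)=\frac{\rho^2}{2\la}+z-\frac{\la}{2},\qquad
D_j=\p_j-\frac{\p_j\varpi}{\p_\la\varpi}\,\p_\la,\qquad
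\Om=\frac{\rho^2W+\la\rho*W}{\la^2+\rho^2},
\]
and $j=\rho,z$. Applying $\rho-\la*$ clears the denominators and gives
\begin{equation}\label{lax}
\nabla_j\Psi:=(L_j+\rho W_j)\Psi=0,\qquad
L_\rho=\rho\p_\rho+\la\p_z+2\la\p_\la,\quad L_z=\rho\p_z-\la\p_\rho .
\end{equation}
Since $[L_\rho,L_z]=L_z$, we have
\begin{equation}\label{curv}
[\nabla_\rho,\nabla_z]-\nabla_z
=\rho^2\bigl(\p_\rho W_z-\p_zW_\rho+[W_\rho,W_z]\bigr)
+\la\bigl(\p_\rho(\rho W_\rho)+\p_z(\rho W_z)\bigr).
\end{equation}
This vanishes for all $\la$ exactly when \eqref{hodge} holds.

For fixed $\bx$, the map $\la\mapsto\varpi$ is a double cover of the Riemann
sphere, branched over $z\pm i\rho$, with deck transformation
$T\la=-\rho^2/\la$. Call $\mu\in\CC$ {\em admissible} if $\varpi(\mu,\bx_*)$ is
not a branch value for any $\bx\in U$. Every real $\mu$ is admissible. For
admissible $\mu$, the conditions
\[
\varpi(\la_\bx(\mu),\bx)=\varpi(\mu,\bx_*),\qquad \la_{\bx_*}(\mu)=\mu
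\]
define a unique real-analytic function $\bx\mapsto\la_\bx(\mu)$ on $U$, the
{\em trajectory} of $\mu$. It avoids $\pm i\rho$. By uniqueness, $\la_\bx$ is
injective, fixes $0$, and commutes with complex conjugation and with $T$.

Over a relatively compact part of $U$, the map $\la_\bx$ is defined and
holomorphic near each admissible point. So $(\mu,\bx)$ are coordinates near
each trajectory. Because $D\varpi=0$, in these coordinates $D$ is just $d$ at
fixed $\mu$.

\begin{thm}\label{laxthm}
Let $q:U\to H$ be smooth, with $q(\bx_*)=I$. If \eqref{hodge} holds, then near
each trajectory \eqref{lax} has an $H$-valued solution $\Psi$, holomorphic in
$\la$, with $\Psi=I$ at $\bx=\bx_*$. On the trajectory $\la=0$ it equals $q$.
Conversely, if \eqref{lax} has an invertible solution near some trajectory,
then \eqref{hodge} holds.
\end{thm}
\begin{proof}
At fixed $\mu$, the fields $L_\rho,L_z$ form a complex frame on $U$, and
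\eqref{curv} is the curvature of $d+\Om$ in this frame. If it vanishes, let
$\Psi$ be parallel transport from $\bx_*$. It lies in $H$ and depends
holomorphically on $\mu$. For $\mu=0$ we have $\Om=W$, so $\Psi=q$. For the
converse, apply \eqref{curv} to $\Psi$.
\end{proof}

\subsection{Reality and involutive symmetry}
From now on $q_0:U\to G/K$ is a harmonic map, the {\em seed}, and the subscript
$0$ marks the objects attached to it. After an isometry $q_0\mapsto gq_0g^t$ we
may assume that $q_0(\bx_*)=I$. Let $\Psi_0$ be given by Theorem~\ref{laxthm}.
For a matrix function $F$ of $\la$, write
\[
F^c(\la)=\overline{F(\bar\la)},\qquad F^\#(\la)=F(T\la)^t .
\]

\begin{lem}\label{sym}
$\Psi_0^c=\Psi_0$ and $\Psi_0\Psi_0^\#=q_0$.
\end{lem}
\begin{proof}
We have $\Om_0^c=\Om_0$ and $\Om_0(\la)+\Om_0(T\la)=W_0$. Also $\Om_0q_0$ is
symmetric, because $W_0q_0=-dq_0$ is. Hence, along a trajectory, $\Psi_0^c$ and
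$\Psi_0$ both solve $dF=-\Om_0F$, while $\Psi_0\Psi_0^\#$ and $q_0$ both solve
$dF=-\Om_0F-F\Om_0^\#$. All four equal $I$ at $\bx_*$.
\end{proof}

\begin{defn}
A {\em dressing matrix} for $q_0$ is an $H$-valued function $\chi(\la,\bx)$,
rational in $\la$ with smooth coefficients and with no pole at $0$ or
$\pm i\rho$, such that
\begin{gather}
\chi(\infty)=I,\qquad \chi^c=\chi,\qquad \chi q_0\chi^\#=q,\label{chisym}\\
L_j\chi=\rho\,(\chi W_{0j}-W_j\chi),\label{chieq}
\end{gather}
where $q:=\chi(0)q_0$ and $W:=-dq\,q^{-1}$.
\end{defn}

The conditions \eqref{chisym} are those of \cite[Definition 3]{BT}. Equation
\eqref{chieq} says that $\chi\Psi_0$ solves the Lax system of $q$.\footnote{In
place of \eqref{chieq}, \cite{BT} asks that $\Om$ have the same poles and
residues as $\Om_0$. Read literally this forces $W=W_0$. Equation
\eqref{chieq} is the consequence that is used there.} At $\bx_*$, the
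conditions \eqref{chisym} do not involve the seed.

\begin{defn}
Let $S$ be a finite set of nonzero admissible points, stable under conjugation
and under $T\mu=-\rho_*^2/\mu$. An {\em initial loop} is a rational $H$-valued
function $\chi_*(\mu)$, with poles only in $S$, such that
\[
\chi_*(\infty)=I,\qquad \chi_*^c=\chi_*,\qquad \chi_*\chi_*^\#=\chi_*(0).
\]
\end{defn}

Given an initial loop, define $C$ near the trajectories of $S$ by
$C(\la_\bx(\mu),\bx)=\chi_*(\mu)$. Then
\begin{equation}\label{C}
C\in H,\qquad C^c=C,\qquad CC^\#=\chi_*(0),\qquad L_jC=0 .
\end{equation}

\subsection{Algebraic solution}
We look for a rational $\chi$, with $\chi(\infty)=I$ and with poles only in
$\la_\bx(S)$, such that
\begin{equation}\label{key}
\Psi:=\chi\Psi_0C^{-1}\quad\text{is holomorphic at every point of }\la_\bx(S).
\end{equation}
Choose $p(\mu)=\prod_{k=1}^m(\mu-\alpha_k)$, with zero set $S$ and repetitions
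allowed, so that $P_*:=p\chi_*$ is a polynomial. It is monic of degree $m$, and
$\det P_*=p^n$. Set
\[
\chi=\frac{P}{p_\bx},\qquad
p_\bx(\la)=\prod_{k=1}^m\bigl(\la-\la_\bx(\alpha_k)\bigr),\qquad
P(\la)=\la^mI+\sum_{i=0}^{m-1}P_i\la^i,
\]
where the matrices $P_i(\bx)$ are to solve the linear system
\begin{gather}
\sum_{i=0}^{m-1}P_iA_{ij}=-A_{mj}\qquad(0\le j<m),\label{lin}\\
A_{ij}(\bx):=\sum_{S}\Res\ \la_\bx(\mu)^i\,\mu^j\,
\Psi_0(\la_\bx(\mu),\bx)\,P_*(\mu)^{-1}\,d\mu .\nonumber
\end{gather}
Let $A=(A_{ij})_{0\le i,j<m}$ and $V=\{\bx\in U\mid\det A(\bx)\ne0\}$.

\begin{prop}\label{alg}
The set $V$ contains $\bx_*$ and is open and dense in $U$. On $V$, the matrix
$\chi$ determined by \eqref{lin} satisfies \eqref{key}, and
$\chi(\cdot,\bx_*)=\chi_*$.
\end{prop}
\begin{proof}
At $\bx_*$ we are summing all the finite residues of
$\mu^{i+j}P_*^{-1}=\mu^{i+j-m}(I+O(1/\mu))$. So $A_{ij}=0$ for $i+j<m-1$ and
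$A_{ij}=I$ for $i+j=m-1$, which gives $\det A(\bx_*)=\pm1$. The solution there
is $P=P_*$. Smooth solutions of analytic elliptic systems are real-analytic
\cite{Mor}. This applies to $q_0$, so $\Psi_0$ and $\det A$ are real-analytic
and $V$ is dense.

Now fix $\bx\in V$. Let $R(\mu)$ be the sum of the principal parts at $S$ of
\[
E(\mu)=P(\la_\bx(\mu))\,\Psi_0(\la_\bx(\mu),\bx)\,P_*(\mu)^{-1}.
\]
Both $EP_*$ and $E-R$ are holomorphic at $S$, so $RP_*$ is a polynomial. The
system \eqref{lin} says that the residues of $\mu^jR$ sum to zero for
$0\le j<m$. Thus $R=O(\mu^{-m-1})$ at infinity, the polynomial $RP_*$ tends to
zero, and $R=0$. Finally $\Psi=E\,p(\mu)/p_\bx(\la_\bx(\mu))$, and the scalar
factor is holomorphic at $S$ because $\la_\bx$ is holomorphic and injective.
\end{proof}

\subsection{Vesture by Liouville's theorem}

\begin{thm}\label{vest}
For every initial loop, $\chi$ is a dressing matrix for $q_0$ on $V$, and
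$q=\chi(0)q_0$ is a harmonic map from $V$ into $Q$. If $\chi_*(0)$ is positive
definite, then $q$ maps the component of $\bx_*$ in $V$ into $G/K$.
\end{thm}
\begin{proof}
Near $\la_\bx(S)$ we have $\chi=\Psi C\Psi_0^{-1}$, where $\Psi$ is holomorphic
in $\la$ and, by Cauchy's formula, smooth in $\bx$. In particular
$\det\chi=\det\Psi$ there. So $\det\chi$ has no poles on the sphere, and it
equals $1$. Thus $\chi^{-1}$ is holomorphic wherever $\chi$ is, and likewise
for $\Psi$. By \eqref{C}, Theorem~\ref{laxthm} and Lemma~\ref{sym},
\begin{align*}
\chi[\chi^{-1}X,\chi^{-1}Y]&=\Psi[\Psi^{-1}X,\Psi^{-1}Y]\qquad(X,Y\in\fg),\\
\chi(\chi^c)^{-1}&=\Psi(\Psi^c)^{-1},\\
\chi q_0\chi^\#&=\Psi\,\chi_*(0)\,\Psi^\#,\\
(L_j\chi-\rho\chi W_{0j})\chi^{-1}&=(L_j\Psi)\Psi^{-1}.
\end{align*}
Each left side is holomorphic on $\CC\setminus\la_\bx(S)$ and bounded at
infinity. For the last one this holds because $\p_j\chi$ and $\la\p_\la\chi$
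are $O(1/\la)$. Each right side is holomorphic at $\la_\bx(S)$. By Liouville's
theorem, all four left sides are independent of $\la$.

Evaluating the first two at $\la=\infty$ gives $\chi\in H$ and $\chi^c=\chi$.
The third equals $q$ at $\la=0$ and $q^t$ at $\la=\infty$. This proves
\eqref{chisym} and shows that $q\in Q$. The fourth equals
$\rho\,\p_jq\,q^{-1}=-\rho W_j$ at $\la=0$, which proves \eqref{chieq}.

Equation \eqref{chieq} says that $\nabla_j=\chi\circ\nabla_{0j}\circ\chi^{-1}$.
So \eqref{curv} vanishes for $W$ because it does for $W_0$, and $q$ is
harmonic. The last claim follows from $q(\bx_*)=\chi_*(0)$.
\end{proof}

\subsection{Existence of new solutions}\label{new}
It remains to exhibit initial loops that change the seed. For admissible
$\nu\ne0$ let
\[
f_\nu(\mu)=\frac{(\mu-T\nu)(\mu-T\bar\nu)}{(\mu-\nu)(\mu-\bar\nu)} .
\]
This function has real coefficients, and $f_\nu(\infty)=1$. The product
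$f_\nu(\mu)f_\nu(T\mu)$ has no poles, so it equals
$f_\nu(0)=\rho_*^4/|\nu|^4>0$. Let $h$ be as in Section~\ref{symm}. If $f$ is
any product of integer powers of such functions, it follows that $\chi_*=f^h$
is an initial loop and that $\chi_*(0)$ is positive definite.

At $\la=i\rho$ we have $L_\rho-iL_z=2i\rho\,\p_\la$, so \eqref{chieq} gives
$\chi^{-1}Z\chi=Z_0-2i\chi^{-1}\p_\la\chi$ there. At the base point this yields
\begin{equation}\label{hopf}
\tr Z^2=\tr\,(Z_0-2ic\,h)^2,\qquad c:=\frac{f'}{f}(i\rho_*).
\end{equation}
As $\tr h^2>0$, the right side is a polynomial of degree two in $c$, and takes
each value at most twice. For $f=f_\nu$ one finds
\begin{equation}\label{cnu}
c=c_\nu:=\frac{1}{i\rho_*}\Bigl(\xi+\frac1{\bar\xi}\Bigr)
=\frac{1+|\xi|^2}{i\rho_*\bar\xi}\ne0,\qquad
\xi=\frac{\nu+i\rho_*}{\nu-i\rho_*}.
\end{equation}
Given $\varpi_1,\dots,\varpi_N$ as in the statement below, choose $\nu_k$ with
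$\varpi(\nu_k,\bx_*)=\varpi_k$. These points are admissible and nonzero. The
functions $f=f_{\nu_1}^{\,s}f_{\nu_2}\cdots f_{\nu_N}$, $s=1,2,\dots$, have
distinct values of $c$. They therefore give infinitely many values of
$\tr Z^2(\bx_*)$. Together with Theorems~\ref{laxthm} and~\ref{vest}, this
proves the main result.

\begin{thm}\label{main}
Let $G$ be a noncompact real semisimple Lie group with maximal compact subgroup
$K$ and Riemannian symmetric space $G/K$.
\begin{enumerate}
\item[(i)] The Hodge system \eqref{hodge} for an axially symmetric harmonic map
into $G/K$ is the compatibility condition of the Lax system \eqref{lax}, and
the map is the value at $\la=0$ of a solution of that system.
\item[(ii)] Let $q_0$ be any such map, and let $\varpi_1,\dots,\varpi_N$,
$N\ge1$, be distinct complex numbers with $\operatorname{Im}\varpi_k\ge0$. Let
$U$ be a simply connected domain on which $q_0$ is defined and which omits the
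points $z+i\rho=\varpi_k$, and let $\bx_*\in U$. Then the linear system
\eqref{lin} yields infinitely many dressing matrices $\chi$ for $q_0$ whose
poles are the points over the $\varpi_k$ and $\bar\varpi_k$. Each
$q=\chi(0)q_0$ is a harmonic map into $Q$ on a dense open subset of $U$
containing $\bx_*$, and sends the component of $\bx_*$ into $G/K$. These maps
are congruent neither to $q_0$ nor to one another.
\end{enumerate}
\end{thm}

If $q_0$ is defined on all of $\RR^3$, one may take for $U$ the half-plane slit
along the segments $z=\operatorname{Re}\varpi_k$,
$0<\rho\le\operatorname{Im}\varpi_k$. In $\RR^3$ these are the disks spanning
the rings $z+i\rho=\varpi_k$.

\section{Applications: Generating Solutions}

\subsection{Agreement with known solutions}
Nothing is lost by prescribing $\chi$ at one point.

\begin{prop}
Let $\tilde\chi$ be a dressing matrix for $q_0$ near $\bx_*$, with poles on
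finitely many trajectories. Then near $\bx_*$ it equals the matrix $\chi$
constructed from $\chi_*=\tilde\chi(\cdot,\bx_*)$.
\end{prop}
\begin{proof}
Let $S$ contain the initial points of these trajectories. By \eqref{chieq},
$\tilde\Psi=\tilde\chi\Psi_0C^{-1}$ solves the Lax system of
$\tilde\chi(0)q_0$, and it equals $I$ at $\bx_*$. It is therefore given by
parallel transport, and extends holomorphically across the trajectories. So
$\tilde\chi\chi^{-1}=\tilde\Psi\Psi^{-1}$ has no poles, and it equals $I$.
\end{proof}

This applies to the images under $\Ad$ of the $SU(p,q)$ dressing matrices of
\cite{BT}, including those that give the Kerr and Kerr--Newman solutions. The
scalar factor used there to correct the determinant disappears under $\Ad$.

Real poles, which are excluded in \cite{BT}, need no separate treatment. For
example, take $\fg=\mathfrak{sl}(2,\RR)$, $h=\ad\diag(\frac12,-\frac12)$ and
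$q_0=\Psi_0=I$. In the coordinates $\rho=\sqrt{r(r-2M)}\sin\vartheta$,
$z=(r-M)\cos\vartheta$, the functions $\la_1=r(1+\cos\vartheta)$ and
$\la_2=(r-2M)(1+\cos\vartheta)$ are trajectories over $\varpi=-M$ and
$\varpi=M$. The matrix
\[
\chi=\left(\frac{(\la-T\la_1)(\la-\la_2)}{(\la-\la_1)(\la-T\la_2)}\right)^{h}
\]
satisfies \eqref{key} with $\chi_*=\chi(\cdot,\bx_*)$. It gives
$q=\Ad\diag(u,1/u)$ with $u=\la_2/\la_1=1-2M/r$, the Ernst potential of the
Schwarzschild black hole.

\subsection{The domain of the dressed map}\label{domain}
The singularities of $q$ can be kept away from any compact set.

\begin{prop}
Let $q_0:U\to G/K$ be harmonic and let $U'\subset U$ be compact. Dressing $q_0$
yields infinitely many pairwise non-congruent harmonic maps into $G/K$, each
defined on a connected neighborhood of $U'$.
\end{prop}
\begin{proof}
Enlarge $U'$ so that it is connected and contains $\bx_*$. Fix a real
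$\nu\ne0$, and take $\chi_*=(f_\nu/f_\kappa)^h$ with $\kappa$ real and close to
$\nu$. Let $p$ be a fixed large power of
$(\mu-\nu)(\mu-T\nu)(\mu-\kappa)(\mu-T\kappa)$. Writing the residue sums as
integrals over fixed small circles shows that $A$ is continuous in
$(\kappa,\bx)$.

For $\kappa=\nu$ we have $C=I$. By the proof of Proposition~\ref{alg}, a
solution of the homogeneous form of \eqref{lin} is then a polynomial $P$ of
degree less than $m$ for which $P/p_\bx$ has no poles. So $P=0$, and $A$ is
invertible throughout $U$. By continuity $U'\subset V$ for $\kappa$ close to
$\nu$. By \eqref{cnu}, distinct $\kappa$ give distinct values of
$c=c_\nu-c_\kappa$, and \eqref{hopf} finishes the proof.
\end{proof}

Theorem 4 of \cite{BT} asserts that the matrix with entries
\[
a_{kj}=\frac{v_k^*\,\Psi_0(\la_k)^{-1}\,\Gamma\,(\Psi_0(\la_j)^*)^{-1}v_j}
{\la_k-\bar\la_j}
\]
is invertible for all large $|\bx|$. For $N=1$ its hypotheses are
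$v_1^*\Gamma v_1\ne0$ and $v_2=\Gamma v_1$. The following example shows that a
condition on the seed is also needed. In $SU(1,1)$ take
\[
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
q_0=e^{2zX},\quad \Psi_0=e^{(2z-\la)X},\quad
v_1=v_2=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Then $a_{kj}=\cosh(\la_k-\bar\la_j)/(\la_k-\bar\la_j)$. Let $\varpi_1=i\pi$,
$\rho=\sqrt{r^2+\pi^2}\sin\vartheta$ and $z=r\cos\vartheta$. The two poles are
$\la_1=(r-i\pi)(\cos\vartheta+1)$ and $\la_2=(r+i\pi)(\cos\vartheta-1)$, so
\[
4\det(a_{kj})=\frac{\cosh^2 2r}{r^2+\pi^2}
-\frac{\cos^2(2\pi\cos\vartheta)}{\pi^2\sin^2\vartheta}.
\]
For every $r>0$ this is positive at $\vartheta=\pi/2$ and tends to $-\infty$ as
$\vartheta\to0$. The determinant therefore has zeros arbitrarily far out. This
is why Theorem~\ref{main} is anchored at a finite point, which may be chosen
freely.

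\subsection{Summary \& Outlook}
For every seed and every real semisimple $G$, each initial loop extends to a
unique dressing matrix, and one linear system computes it. The target enters
only through the Lie bracket, conjugation and transposition. We have not
addressed regularity on the axis or decay at infinity. It would be useful to
read these properties off from the initial loop when the seed is asymptotically
flat.

\end{document}
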